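\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\T}{\mathfrak T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\sR}{\mathscr R}
\renewcommand{\Cap}{\operatorname{Cap}}
\newcommand{\past}{\operatorname{past}}
\newcommand{\dd}{\,\mathrm d}

\title[Capacity and ends of the wired spanning forest]{Capacity and the Ends of the Wired Uniform Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
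We prove that, in any transient network, the past of a vertex $v$ in the wired uniform spanning forest contains a path from $v$ of capacity at least $\lambda$ with probability at most $2\Cap(v)/\lambda$. The constant is optimal. We deduce that every excessive end has finite capacity, and hence that all components are one-ended in every uniformly transient network, and in every network with conductances bounded below that satisfies an anchored $f$-isoperimetric inequality with $\int^\infty f^{-2}<\infty$. The first of these results answers a question of Hutchcroft, and the second completes his answer to a question of Lyons, Morris and Schramm. We give a converse to each.

The proof shows that the second moment method for paths in a uniform spanning tree is always sharp up to a factor of two. This yields a necessary and sufficient condition for one-endedness that is valid in every network.
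\end{abstract}

\maketitle

\section{Introduction}

The \textbf{wired uniform spanning forest} (WUSF) of an infinite graph is obtained by collapsing the exterior of a large finite set to a point, choosing a uniform spanning tree (UST) of the resulting finite graph, and letting the set grow. All of its components are infinite trees. Such a tree is \textbf{one-ended} if it contains no bi-infinite path. Deciding when the components are one-ended is among the oldest problems about the model, and is a basic input to the theory of the Abelian sandpile in infinite volume \cite{JR08,JW14}.

One-endedness was proved for $\Z^d$, $2\le d\le4$, by Pemantle \cite{Pem91}, and for transient Cayley graphs by Benjamini, Lyons, Peres and Schramm \cite{BLPS}. The unimodular case is now completely understood \cite{AL07,H18,vEH}. For networks without symmetry there are two main criteria. Lyons, Morris and Schramm \cite{LMS08} proved one-endedness under an isoperimetric condition a little stronger than uniform transience. Hutchcroft \cite{H18} introduced the interlacement Aldous-Broder algorithm and used it to prove one-endedness under an anchored isoperimetric condition. He also showed that the number of excessive ends is never random, and Li and Yu \cite{LY26} have recently extended this to a general zero-one law.

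In Hutchcroft's argument, the capacity of a set is the rate at which interlacement trajectories hit it. Any given ray of infinite capacity is cut instantly, and this shows that no such ray is an excessive end, provided that the forest has only countably many ends. If there are uncountably many, some could conceivably survive. His isoperimetric theorem needs an extra quantitative hypothesis to exclude this, and it is also the case left open in his question about uniformly transient networks. In this paper we show that it never happens. We do not use interlacements: our main tool is the negative association of the UST.

A \textbf{network} is a connected, locally finite graph $G=(V,E)$ with a conductance $c(e)>0$ on each edge. Multiple edges are allowed and self-loops are discarded. A \textbf{path} is finite and self-avoiding unless stated otherwise, and a \textbf{ray} is a one-sided infinite self-avoiding path. The \textbf{capacity} $\Cap(K)$ of a set of vertices, or of a path, is its effective conductance to infinity. When $G$ is transient, the WUSF has a natural orientation with one edge leaving each vertex. The \textbf{past} of $v$ is the subtree of vertices whose oriented rays pass through $v$. A ray in the forest is \textbf{excessive} if it eventually runs against the orientation; these rays represent the excessive ends of \cite{H18}. Finally, $\T_v$ denotes the component of $v$ in the \textbf{$v$-wired} forest $\F_v$, which is defined like the WUSF except that $v$ is collapsed along with the exterior. See Section~\ref{sec:bg} for details.

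\begin{thm}[Capacity of branches]\label{thm:main}
Let $G$ be a transient network, let $v\in V$ and let $\lambda>0$. Then
\begin{equation}\label{eq:main}
\P\bigl(\T_v\text{ contains a path from $v$ of capacity at least }\lambda\bigr)\le \frac{2\Cap(v)}{\lambda},
\end{equation}
and the same bound holds for the past of $v$ in the WUSF. Consequently, almost surely, every excessive ray has finite capacity. In particular, if every ray in $G$ has infinite capacity, then all components of the WUSF are one-ended almost surely.
\end{thm}

The constant $2$ cannot be reduced, either for $\T_v$ or for the past (Section~\ref{sec:constant}). Behind Theorem~\ref{thm:main} lies a general fact about paths in uniform spanning trees. Let $F$ be a random forest and let $\Pi$ be a finite set of paths. We define the \textbf{energy} of $\Pi$ by
\begin{equation}\label{eq:energy}
\cE(\Pi)=\min_\nu\sum_{\gamma,\eta}\nu(\gamma)\nu(\eta)\,
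\frac{\P(\gamma\cup\eta\subseteq F)}{\P(\gamma\subseteq F)\,\P(\eta\subseteq F)},
\end{equation}
where $\nu$ ranges over probability measures on $\{\gamma\in\Pi:\P(\gamma\subseteq F)>0\}$. We put $\cE(\Pi)=\infty$ if this set is empty.

\begin{thm}[Sharpness of the second moment method]\label{thm:second}
Let $F$ be the UST of a finite network, the WUSF of an infinite network, or the $v$-wired forest of a transient network. If $\Pi$ is a finite set of paths with a common starting point, then
\[
\frac1{\cE(\Pi)}\le\P(F\text{ contains a path of }\Pi)\le\frac2{\cE(\Pi)}.
\]
\end{thm}

This is the analogue for spanning trees of Lyons's theorem on independent percolation on trees \cite{Lyons92}. The idea of proving such a bound by considering the leftmost surviving path is taken from that setting, and in particular from the proof of Benjamini, Pemantle and Peres \cite{BPP}; a leftmost path also appears in \cite[\S5]{H18}. Here the paths of $\Pi$ may separate and cross again, and their edges are dependent. What saves the argument is that paths which separate cannot meet again \emph{inside a forest}, so that negative association can take the place of independence.

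\section{Applications}

\subsection{Uniformly transient networks}
A network is \textbf{uniformly transient} if $\inf_v\Cap(v)>0$. Hutchcroft \cite[Question 7.5]{H18} asked whether this, together with $\inf_ec(e)>0$, forces the components of the WUSF to be one-ended. The answer is positive, the bound on the conductances is not needed, and there is a converse.

\begin{thm}\label{thm:uniform}
Let $G$ be a transient network.
\begin{enumerate}
\item If $G$ is uniformly transient, then all components of its WUSF are one-ended almost surely.
\item Otherwise, one can add edges of unit conductance, forming a single bi-infinite path through vertices of $G$, so that the WUSF of the new network almost surely has a multiply-ended component.
\end{enumerate}
\end{thm}

Adding edges increases capacities. Thus the uniformly transient networks are exactly the transient networks whose WUSF has one-ended components no matter which edges are added.

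\subsection{Anchored isoperimetric inequalities}
Let $c(u)$ be the total conductance of the edges at $u$. Write $|K|=\sum_{u\in K}c(u)$ for the \textbf{volume} of a set of vertices $K$, and $|\partial K|$ for the total conductance of the edges leaving $K$. Given a nondecreasing function $f:(0,\infty)\to(0,\infty)$, we say that $G$ satisfies an \textbf{anchored $f$-isoperimetric inequality} if there are a vertex $o$ and a constant $a>0$ such that $|\partial K|\ge af(|K|)$ for every finite connected set $K\ni o$.

Lyons, Morris and Schramm \cite[Question 7.9]{LMS08} asked whether their isoperimetric hypothesis could be weakened to an anchored one. Hutchcroft \cite[Theorem 2.1]{H18} proved one-endedness assuming that $\inf_ec(e)>0$, that $f$ satisfies the regularity conditions
\begin{equation}\label{eq:regular}
f(t)\le t\quad\text{and}\quad f(2t)\le\alpha f(t)\quad\text{for some constant $\alpha$ and all $t$},
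\end{equation}
that $\int_1^\infty f(t)^{-2}\dd t<\infty$, and in addition that
\begin{equation}\label{eq:extra}
\int_1^\infty\exp\Bigl(-\varepsilon\Big/\!\int_s^\infty f(t)^{-2}\dd t\Bigr)\dd s<\infty\quad\text{for every }\varepsilon>0.
\end{equation}
We remove both \eqref{eq:regular} and \eqref{eq:extra}, and show that the remaining integral test is sharp.

\begin{thm}\label{thm:anchor}
Let $f:(0,\infty)\to(0,\infty)$ be nondecreasing.
\begin{enumerate}
\item Suppose that $\int_1^\infty f(t)^{-2}\dd t<\infty$. Let $G$ be an infinite network that satisfies an anchored $f$-isoperimetric inequality and in which every ray has infinite volume. Then all components of the WUSF of $G$ are one-ended almost surely.
\item Suppose that $\int_1^\infty f(t)^{-2}\dd t=\infty$ and that \eqref{eq:regular} holds. Then there is a transient network with $\inf_ec(e)>0$ that satisfies an anchored $f$-isoperimetric inequality and whose WUSF almost surely has a multiply-ended component.
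\end{enumerate}
\end{thm}

For example, when $f(t)=t^{1/2}\log^\beta(1+t)$, the theorem of \cite{H18} requires $\beta>1$, whereas part (1) requires only $\beta>1/2$. The volume condition is automatic when $\inf_ec(e)>0$, and an example in \cite[\S2.1]{H18} shows that it cannot be omitted.

\subsection{A necessary and sufficient condition}
The sufficient condition of Theorem~\ref{thm:main} is not necessary. Indeed, \cite[\S6]{H18} gives two graphs that differ only by bounded edge multiplicities, exactly one of which has one-ended WUSF components. Their capacities are comparable, so by Theorem~\ref{thm:main} both contain rays of finite capacity. An exact criterion must therefore be sensitive to more than the order of magnitude of the conductances. Theorem~\ref{thm:second} supplies one.

If $G$ is transient, let $\cE_n(v)$ be the energy, with respect to $\F_v$, of the set of paths of length $n$ starting at $v$. For an arbitrary infinite network, let $G_N^*$ be the wired approximations of Section~\ref{sec:usf}, with boundary vertices $\partial_N$. Let $\cE_{n,N}(v)$ be the energy, with respect to the UST of $G_N^*$, of the set of paths that start at $\partial_N$, pass through $v$, and then take exactly $n$ further steps.

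\begin{thm}\label{thm:criterion}
Let $G$ be an infinite network. All components of the WUSF of $G$ are one-ended almost surely if and only if
\[
\lim_{n\to\infty}\liminf_{N\to\infty}\cE_{n,N}(v)=\infty\quad\text{for every }v\in V.
\]
If $G$ is transient, this is also equivalent to $\lim_{n\to\infty}\cE_n(v)=\infty$ for every $v\in V$.
\end{thm}

These energies are explicit functions of the Green function. Let $g_v(x,y)$ be the expected number of visits to $y$ by the random walk started at $x$ and killed at $v$, divided by $c(y)$. The matrix-tree theorem and Jacobi's formula for complementary minors give
\[
\P(t\subseteq\F_v)=\prod_{e\in t}c(e)\cdot\det\bigl(g_v(x,y)\bigr)_{x,y\in t\setminus\{v\}}
\]
for every finite tree $t$ containing $v$. The same formula holds for the UST of $G_N^*$, with $\partial_N$ in place of $v$. The terms of \eqref{eq:energy} for which $\gamma\cup\eta$ is not a tree vanish.

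\subsection{A universal tail}
The tails of the radius and volume of $\T_v$ depend on the geometry of the network \cite{H20,LLS26}. When size is measured by the capacity of paths, this dependence disappears.

\begin{thm}\label{thm:tail}
Let $G$ be a transient network with $D:=\sup_uc(u)<\infty$, and suppose that all components of its WUSF are one-ended almost surely. Then, for every $v\in V$ and $\lambda>0$,
\[
\frac{\Cap(v)}{\lambda+2D}\le
\P\bigl(\T_v\text{ contains a path from $v$ of capacity at least }\lambda\bigr)\le\frac{2\Cap(v)}{\lambda}.
\]
\end{thm}

\section{Background and definitions}\label{sec:bg}

We refer to \cite{LP} for the standard facts recalled in this section.

\subsection{Capacity}
We write $P_x$ for the law of the random walk on $G$ started at $x$, and $\tau_K$ and $\tau_K^+$ for its first and first positive hitting times of $K$. For finite $K$, let $e_K(u)=c(u)P_u(\tau_K^+=\infty)$ for $u\in K$, so that $\Cap(K)=\sum_{u\in K}e_K(u)$. The capacity of an infinite set is the supremum of the capacities of its finite subsets. Capacity is monotone and subadditive, and $\Cap(u)\le c(u)$.

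Suppose that $G$ is transient, and let $g(x,y)$ be the expected number of visits to $y$ from $x$, divided by $c(y)$. Then $g$ is symmetric, and $P_y(\tau_K<\infty)=\sum_{u\in K}g(y,u)e_K(u)$. Hence, for finite sets $K\subseteq L$,
\begin{equation}\label{eq:sweep}
\sum_{y\in L}e_L(y)P_y(\tau_K<\infty)=\sum_{u\in K}e_K(u)P_u(\tau_L<\infty)=\Cap(K).
\end{equation}
Let $\cD(\phi)=\sum_{e\in E}c(e)|\nabla\phi(e)|^2$, where $|\nabla\phi(e)|$ is the absolute difference of $\phi$ across $e$. Dirichlet's principle states that, for finite $K$, $\Cap(K)$ is the infimum of $\cD(\phi)$ over finitely supported functions $\phi$ equal to $1$ on $K$. In particular,
\begin{equation}\label{eq:point}
\Cap(u)\,\phi(u)^2\le\cD(\phi)\quad\text{for all $u\in V$ and all finitely supported $\phi$.}
\end{equation}

\subsection{Uniform spanning forests}\label{sec:usf}
The UST of a finite network gives each spanning tree a probability proportional to the product of its conductances. Conditional on containing a set of edges $A$, the rest of the tree is the UST of the network with $A$ contracted. The path in the UST from $y$ to a given root is distributed as the loop-erasure of a random walk from $y$ stopped at the root (\textbf{Wilson's algorithm} \cite{Wil96}). The edges by which a random walk first enters the vertices other than its starting point form a UST (the \textbf{Aldous-Broder algorithm} \cite{Ald90,Bro89}).

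Let $G$ be infinite, and let $V_n$ be an increasing sequence of finite connected sets with union $V$. Form $G_n^*$ by identifying $V\setminus V_n$ to a vertex $\partial_n$, and form $G_n^{*v}$ by also identifying $v$ with $\partial_n$. Let $T_n$ and $T_n^v$ be the USTs of these networks, regarded as subsets of $E$. Their weak limits are the WUSF $\F$ and the $v$-wired forest $\F_v$; the latter was studied in \cite{JR08,LMS08}. Both are acyclic subgraphs of $G$. If $G$ is transient, then $T_n$ oriented towards $\partial_n$ also converges weakly \cite{BLPS}, and this defines the orientation of $\F$. A component of $\F$ is then one-ended exactly when it contains no excessive ray. Kirchhoff's formula and Dirichlet's principle give
\begin{equation}\label{eq:kirchhoff}
\P(e\in\F)\ge c(e)|\nabla\phi(e)|^2/\cD(\phi)
\end{equation}
for every nonzero finitely supported $\phi$.

We use two further published results.

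\begin{thm}[Lyons, Morris and Schramm {\cite[Proposition 3.1 and errata]{LMS08}}]\label{thm:LMS}
In a transient network, all components of the WUSF are one-ended almost surely if and only if $\T_v$ is finite almost surely for every $v$.
\end{thm}

\begin{thm}[Hutchcroft {\cite[Theorem 2.2]{H18}}]\label{thm:H}
The number of excessive ends of the WUSF is almost surely constant. In particular, a multiply-ended component exists with probability $0$ or $1$.
\end{thm}

\subsection{Negative association}
The theorem of Feder and Mihail \cite{FM92}, \cite[Theorem 4.6]{LP} states that if $T$ is the UST of a finite network and $\sA$ is an increasing event that does not depend on the edge $e$, then $\P(\sA\mid e\in T)\le\P(\sA)$. Contracting edges one at a time, we obtain the following property of $F=T$.
\begin{quote}
\textbf{(NA)} Let $A$ and $B$ be disjoint finite sets of edges with $\P(A\cup B\subseteq F)>0$. If $\sA$ is an increasing event depending on finitely many edges, none of which is in $B$, then
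\[\P(\sA\mid A\cup B\subseteq F)\le\P(\sA\mid A\subseteq F).\]
\end{quote}
This property passes to weak limits, so it also holds for $\F$ and $\F_v$.

The next two lemmas are known (see \cite{LMS08,H20}). We include their short proofs.

\begin{lem}\label{lem:hit}
Let $G$ be transient, and let $\gamma$ be a path from $v$, possibly of length zero, with $\P(\gamma\subseteq\F_v)>0$. Then $\P(y\in\T_v\mid\gamma\subseteq\F_v)=P_y(\tau_\gamma<\infty)$ for every $y\in V$.
\end{lem}

\begin{proof}
We may assume that $y\notin\gamma$. Let $\beta$ be a path from $y$ that meets $\gamma$ exactly in its last vertex. By Wilson's algorithm in $G_n^{*v}$ with $\gamma$ contracted, $\P(\beta\subseteq T_n^v\mid\gamma\subseteq T_n^v)$ is the probability that the walk from $y$ hits $\gamma$ before leaving $V_n$ and has loop-erasure $\beta$ at that time. Let $n\to\infty$, and then sum over $\beta$. Given $\gamma\subseteq\F_v$, the events $\{\beta\subseteq\F_v\}$ partition $\{y\in\T_v\}$, so the claim follows.
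\end{proof}

\begin{lem}\label{lem:past}
Let $G$ be transient, and let $\Pi$ be a finite set of paths from $v$. Then
\[
\P(\past(v)\text{ contains a path of }\Pi)\le\P(\T_v\text{ contains a path of }\Pi).
\]
\end{lem}

\begin{proof}
Take $n$ so large that $V_n$ contains all paths of $\Pi$. Condition on the path $\zeta$ from $v$ to $\partial_n$ in $T_n$, and let $\zeta'$ be $\zeta$ without its last edge. Contracting $\zeta$ in $G_n^*$ gives the same network as contracting $\zeta'$ in $G_n^{*v}$. Hence $T_n\setminus\zeta$ is distributed as $T_n^v\setminus\zeta'$ given $\zeta'\subseteq T_n^v$. A path from $v$ lies in the past of $v$ exactly when it is contained in $T_n\setminus\zeta$. The event that some path of $\Pi$ sharing no edge with $\zeta$ is present is increasing and does not depend on $\zeta'$. By (NA), its conditional probability is at most the probability that $T_n^v$ contains a path of $\Pi$. Average over $\zeta$ and let $n\to\infty$.
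\end{proof}

\section{Selecting a path}\label{sec:select}

The following proposition is the heart of the paper. We select one of the paths of $\Pi$ that lie in the forest, in such a way that being selected makes no other path much less likely.

\begin{prop}\label{prop:select}
Let $F$ be a random acyclic subgraph of a locally finite graph, and suppose that $F$ satisfies \emph{(NA)}. Let $\Pi$ be a finite set of paths from a vertex $\rho$, and suppose that $p:=\P(F\text{ contains a path of }\Pi)>0$. Then there is a probability measure $\nu$ on $\{\gamma\in\Pi:\P(\gamma\subseteq F)>0\}$ such that
\begin{equation}\label{eq:select}
p\sum_\gamma\nu(\gamma)\,\P(\eta\subseteq F\mid\gamma\subseteq F)\le2\,\P(\eta\subseteq F)
\end{equation}
for every path $\eta$ from $\rho$, whether or not $\eta$ belongs to $\Pi$.
\end{prop}

\begin{proof}
Discarding some paths without changing $p$, we may assume that each path of $\Pi$ has positive probability and that none is an initial segment of another. Write $\gamma^i$ for the path formed by the first $i$ steps of $\gamma$. Two paths $\gamma$ and $\eta$ from $\rho$ \textbf{fork at step $i$} if both have length at least $i$ and $\gamma^{i-1}=\eta^{i-1}$, but $\gamma^i\ne\eta^i$. Any two distinct paths of $\Pi$ fork.

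Give each path $\alpha$ from $\rho$ a label $U(\alpha)$. The labels are uniform on $[0,1]$, independent of each other, and independent of $F$. If $\gamma$ and $\eta$ fork at step $i$, write $\gamma\prec\eta$ when $U(\gamma^i)<U(\eta^i)$. This is a lexicographic order, and it almost surely orders $\Pi$ totally. On the event that $F$ contains a path of $\Pi$, let $\Gamma$ be the least such path, and put $\nu(\gamma)=\P(\Gamma=\gamma)/p$. It suffices to prove that
\begin{equation}\label{eq:half}
\P(\Gamma=\gamma,\ \eta\subseteq F)\ge\tfrac12\,\P(\Gamma=\gamma)\,\P(\eta\subseteq F\mid\gamma\subseteq F)
\end{equation}
for each $\gamma\in\Pi$ and each path $\eta$ from $\rho$, since \eqref{eq:select} follows by summing over $\gamma$. Fix $\gamma$ and $\eta$. We may assume that $\P(\gamma\cup\eta\subseteq F)>0$. Let $\sR$ be the event that $\eta\prec\gamma$ does not hold. This event depends only on the labels.

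\emph{Step 1.} We claim that
\begin{equation}\label{eq:step1}
\P(\{\Gamma=\gamma\}\cap\sR)\ge\tfrac12\,\P(\Gamma=\gamma).
\end{equation}
If $\gamma$ and $\eta$ do not fork, then $\sR$ always holds, so suppose that they fork at step $i$. Consider an outcome in which $\Gamma=\gamma$ and $\eta\prec\gamma$, and interchange the labels $U(\gamma^i)$ and $U(\eta^i)$. We check that $\Gamma$ is unchanged. Let $\beta\ne\gamma$ be a path of $\Pi$ contained in $F$, so that $\gamma\prec\beta$ before the interchange. If $\beta$ and $\gamma$ fork at a step other than $i$, their comparison is unaffected. If they fork at step $i$, then $\beta^i\ne\eta^i$, because otherwise we would have had $\beta\prec\gamma$. In this case $U(\beta^i)$ is unchanged and $U(\gamma^i)$ has decreased, so that still $\gamma\prec\beta$. The interchange therefore maps $\{\Gamma=\gamma\}\setminus\sR$ into $\{\Gamma=\gamma\}\cap\sR$. It preserves the joint law of $F$ and $U$, and \eqref{eq:step1} follows.

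\emph{Step 2.} We claim that, on the event $\sR$,
\begin{equation}\label{eq:step2}
\P(\Gamma=\gamma,\ \eta\subseteq F\mid U)\ge\P(\Gamma=\gamma\mid U)\,\P(\eta\subseteq F\mid\gamma\subseteq F).
\end{equation}
Fix labels for which $\sR$ holds; until the end of this step, probabilities refer to $F$ alone. Let $B$ be the set of edges of $\eta$ that are not in $\gamma$. Let $\sL$ be the event that $F$ contains some $\beta\in\Pi$ with $\beta\prec\gamma$, and let $\sL'\subseteq\sL$ be the event that $F$ contains such a path using no edge of $B$. Then $\{\Gamma=\gamma\}=\{\gamma\subseteq F\}\setminus\sL$.

The events $\sL$ and $\sL'$ coincide on $\{\gamma\cup\eta\subseteq F\}$. Indeed, suppose that $\beta$ and $\eta$ are both contained in $F$, that $\beta\prec\gamma$, and that the $k$th edge of $\beta$ belongs to $B$. Since $F$ is acyclic, two paths in $F$ from $\rho$ that share an edge agree up to and including that edge, so that $\beta^k=\eta^k$. Let $i$ be the step at which $\beta$ and $\gamma$ fork. The first $i-1$ edges of $\beta$ lie in $\gamma$, so $i\le k$. Thus $\eta^i=\beta^i$, and hence $\eta\prec\gamma$, contrary to $\sR$.

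The event $\sL'$ is increasing and does not depend on the edges of $B$. Applying (NA), with $A$ the edge set of $\gamma$, we obtain
\[
\P(\sL\mid\gamma\cup\eta\subseteq F)=\P(\sL'\mid\gamma\cup\eta\subseteq F)\le\P(\sL'\mid\gamma\subseteq F)\le\P(\sL\mid\gamma\subseteq F).
\]
Take complements and multiply by $\P(\gamma\cup\eta\subseteq F)$ to obtain \eqref{eq:step2}.

Integrating \eqref{eq:step2} over $\sR$ and applying \eqref{eq:step1} gives \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $p$ be the probability in question. It vanishes exactly when $\cE(\Pi)=\infty$, so assume that $p>0$. For any $\nu$ admissible in \eqref{eq:energy}, the random variable
\[
Z=\sum_\gamma\nu(\gamma)\,\frac{\mathbf 1(\gamma\subseteq F)}{\P(\gamma\subseteq F)}
\]
has mean $1$, and $\E Z^2$ is the double sum in \eqref{eq:energy}. By Cauchy-Schwarz, $p\ge\P(Z>0)\ge1/\E Z^2$, which gives the lower bound. For the upper bound, take $\nu$ from Proposition~\ref{prop:select}, multiply \eqref{eq:select} by $\nu(\eta)/\P(\eta\subseteq F)$, and sum over $\eta$ in the support of $\nu$. This gives $p\,\cE(\Pi)\le2$.
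\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be a finite set of paths from $v$, each of capacity at least $\lambda$, and let $p$ be the probability that $\F_v$ contains one of them. Suppose that $p>0$, and take $\nu$ from Proposition~\ref{prop:select}. Fix $y\in V$. As $\eta$ ranges over the paths from $v$ to $y$, the events $\{\eta\subseteq\F_v\}$ partition $\{y\in\T_v\}$. Summing \eqref{eq:select} over these paths and applying Lemma~\ref{lem:hit} to both sides, we get
\[
p\sum_\gamma\nu(\gamma)\,P_y(\tau_\gamma<\infty)\le2\,P_y(\tau_v<\infty).
\]
Let $L$ be the set of vertices on the paths of $\Pi$. Multiply by $e_L(y)$ and sum over $y\in L$. By \eqref{eq:sweep},
\[
p\lambda\le p\sum_\gamma\nu(\gamma)\Cap(\gamma)\le2\Cap(v).
\]
There are only countably many paths from $v$, so \eqref{eq:main} follows by letting $\Pi$ increase to the set of all those of capacity at least $\lambda$. Lemma~\ref{lem:past} gives the same bound for the past.

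Letting $\lambda\to\infty$, we see that almost surely, for every vertex $u$, the capacities of the paths from $u$ in $\past(u)$ are bounded. An excessive ray has a tail that starts at some vertex $u$ and lies in $\past(u)$. This tail has finite capacity, and by subadditivity so does the whole ray.
\end{proof}

\subsection{Uniformly transient networks}
We need the known fact that, in a uniformly transient network, limits in energy of finitely supported functions vanish at infinity \cite{KLSW}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(1)]
By Theorem~\ref{thm:main}, it suffices to show that every infinite set $K$ has infinite capacity. Suppose that $\Cap(K)<\infty$. Choose finite sets $K_n\uparrow K$ and finitely supported functions $\phi_n$, equal to $1$ on $K_n$, with $\sup_n\cD(\phi_n)<\infty$. Complete the space of finitely supported functions to a Hilbert space in the norm $\cD^{1/2}$. By weak compactness and Mazur's lemma, there are finite convex combinations $\psi_n$ of $\{\phi_m:m\ge n\}$ that form a Cauchy sequence in this norm. By \eqref{eq:point} and uniform transience, $\psi_n$ converges uniformly on $V$, and the limit equals $1$ on $K$. But a uniform limit of finitely supported functions cannot equal $1$ on an infinite set.
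\end{proof}

\subsection{Anchored isoperimetric inequalities}
The next lemma is a version of the resistance bound in \cite{LMS08} and \cite[Theorem 6.41]{LP} that needs no regularity of $f$.

\begin{lem}\label{lem:iso}
Let $G$ be an infinite network and let $f$ be positive and nondecreasing. Suppose that $|\partial K|\ge f(|K|)$ for every finite connected set $K\ni o$. Then every such set satisfies
\[
\frac1{\Cap(K)}\le2\int_{|K|/2}^\infty f(s)^{-2}\dd s.
\]
\end{lem}

\begin{proof}
Take $V_n\supseteq K$, and let $\phi$ be the voltage of the unit current from $K$ to $V\setminus V_n$. Thus $\phi$ vanishes off $V_n$, is harmonic on $V_n\setminus K$, and equals the effective resistance $R_n$ on $K$. We have $R_n\to1/\Cap(K)$. For $0<t<R_n$, the set $K_t=\{\phi>t\}$ is finite and contains $K$, and it is connected by the maximum principle. The current leaving it is $\sum_{e\in\partial K_t}c(e)|\nabla\phi(e)|=1$.

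Extend $\phi$ linearly along the edges, let $\ell_e(t)$ be the proportion of the edge $e$ on which $\phi>t$, and put $m(t)=\sum_ec(e)\ell_e(t)$. The function $m$ is nonincreasing and piecewise linear, with finitely many pieces and possibly with jumps, and $m(t)\le|K_t|$. If $t$ is not the value of $\phi$ at a vertex, Cauchy-Schwarz gives
\[
-m'(t)=\sum_{e\in\partial K_t}\frac{c(e)}{|\nabla\phi(e)|}\ge|\partial K_t|^2\ge f\bigl(m(t)\vee|K|\bigr)^2.
\]
Dividing by the right-hand side and integrating over $t\in(0,R_n)$, we obtain
\[
R_n\le\int_0^\infty f(s\vee|K|)^{-2}\dd s=\frac{|K|}{f(|K|)^2}+\int_{|K|}^\infty f(s)^{-2}\dd s\le2\int_{|K|/2}^\infty f(s)^{-2}\dd s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}(1)]
Replacing $f$ by $af$, we may apply Lemma~\ref{lem:iso}. It shows that $G$ is transient. Given a ray, join it to $o$ by a path. The union is exhausted by finite connected sets that contain $o$ and whose volumes tend to infinity, so it has infinite capacity by the lemma. By subadditivity the ray also has infinite capacity, and Theorem~\ref{thm:main} applies.
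\end{proof}

\subsection{The necessary and sufficient condition}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $q_n$ be the probability that $v$ is the midpoint of a path of length $2n$ in $\F$. By local finiteness, $q_n$ decreases to the probability that $v$ lies on a bi-infinite path in $\F$. Hence all components are one-ended almost surely if and only if $q_n\to0$ for every $v$.

Take $N$ so large that $V_N$ contains the ball of radius $n$ about $v$. Then $v$ is the midpoint of a path of length $2n$ in $T_N$ if and only if $T_N$ contains a path that starts at $\partial_N$, passes through $v$, and takes $n$ further steps. Indeed, the path from $\partial_N$ to $v$ in $T_N$ has length greater than $n$, and at least one half of any path with midpoint $v$ shares no edge with it. The probability of this event tends to $q_n$ as $N\to\infty$. By Theorem~\ref{thm:second},
\[
\frac1{q_n}\le\liminf_{N\to\infty}\cE_{n,N}(v)\le\frac2{q_n},
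\]
which proves the first assertion.

If $G$ is transient, the probability that $\T_v$ contains a path of length $n$ from $v$ lies between $1/\cE_n(v)$ and $2/\cE_n(v)$, and decreases to the probability that $\T_v$ is infinite. The second assertion now follows from Theorem~\ref{thm:LMS}.
\end{proof}

\subsection{The universal tail}
The lower bound is proved by building the required path from a single excursion, an idea used for the radius in \cite{H20}.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The upper bound is \eqref{eq:main}. The lower bound is trivial if $\lambda\le\Cap(v)$, so assume that $\lambda>\Cap(v)$. Fix $k\ge1$. Let $\Pi$ be the finite set of paths from $v$ that are minimal, with respect to taking initial segments, subject to having either capacity at least $\lambda$ or length $k$. By subadditivity, each has capacity at most $\lambda+D$. Take $n$ so large that $V_n$ contains the ball of radius $k$ about $v$. Then every path from $v$ to $\partial_n$ has exactly one initial segment in $\Pi$. Write $\Cap_n(K)$ for the effective conductance between $K$ and $\partial_n$.

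Generate $T_n^v$ by the Aldous-Broder algorithm, started at the wired vertex of $G_n^{*v}$. The walk splits into independent, identically distributed excursions. Viewed in $G_n^*$, each is a walk $w$ that starts and ends in $\{v,\partial_n\}$, and its probability is proportional to the weight $Q(w)$ given by $c(w_0)$ times the product of its transition probabilities.

The excursions from $v$ to $\partial_n$ have total weight $\Cap_n(v)$. The first-entry edges of such an excursion contain a unique path from $v$ to $\partial_n$. For $\gamma\in\Pi$, let $W_\gamma$ be the set of these excursions for which that path begins with $\gamma$, so that $\sum_\gamma Q(W_\gamma)=\Cap_n(v)$. Let $H_\gamma$ be the set of all excursions that visit $\gamma$. Separating those that start at $v$ from those that start at $\partial_n$ gives $Q(H_\gamma)=c(v)+\Cap_n(\gamma)$.

The event that the first excursion in $H_\gamma$ belongs to $W_\gamma$ has probability $Q(W_\gamma)/Q(H_\gamma)$, and it implies that $\gamma\subseteq T_n^v$. These events are disjoint as $\gamma$ varies, since on each of them the first excursion starting at $v$ belongs to $W_\gamma$. Therefore
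\[
\P(T_n^v\text{ contains a path of }\Pi)\ge\frac{\Cap_n(v)}{c(v)+\max_{\gamma\in\Pi}\Cap_n(\gamma)}.
\]
Let $n\to\infty$. With probability at least $\Cap(v)/(\lambda+2D)$, the tree $\T_v$ contains a path from $v$ that has either capacity at least $\lambda$ or length $k$. By Theorem~\ref{thm:LMS}, $\T_v$ is finite almost surely, and we conclude by letting $k\to\infty$.
\end{proof}

\section{Sharpness}

\subsection{The constant}\label{sec:constant}
Let $G$ be the $d$-regular tree, $d\ge3$. The walk ever hits a given neighbour of its starting point with probability $1/(d-1)$. Hence $\Cap(v)=d(d-2)/(d-1)$, and every path of length $n$ has capacity
\[
\lambda_n=\frac{d-2}{d-1}\bigl((d-2)n+d\bigr),\qquad\text{so that}\qquad\frac{2\Cap(v)}{\lambda_n}\sim\frac{2d}{(d-2)n}.
\]
By Wilson's algorithm, the past of $v$ is a Galton-Watson tree with binomial $(d-1,1/(d-1))$ offspring distribution; see \cite[\S11]{BLPS}. The tree $\T_v$ has the same description, except that the root has $d$ potential children. The offspring variance is $(d-2)/(d-1)$. By Kolmogorov's estimate, the past and $\T_v$ reach generation $n$ with probabilities asymptotic to
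\[
\frac{2(d-1)}{(d-2)n}\qquad\text{and}\qquad\frac{2d}{(d-2)n}
\]
respectively. Thus \eqref{eq:main} is asymptotically an equality on every regular tree of degree at least $3$. Letting $d\to\infty$ shows that the constant is also optimal for the past.

\subsection{Networks that are not uniformly transient}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(2)]
We first choose vertices $u_j$ and functions $\phi_j$, $j\in\Z$, such that the supports of the $\phi_j$ are finite and pairwise disjoint, and
\[
\phi_j(u_j)=1,\qquad\cD(\phi_j)^{1/2}\le2^{-|j|-1}.
\]
We make these choices one at a time. Let $S$ be the finite union of the supports chosen so far. Since $\inf_u\Cap(u)=0$, there are a vertex $u$ and a finitely supported $\phi$ with $\phi(u)=1$ and $\cD(\phi)$ arbitrarily small. By transience and \eqref{eq:point}, $\phi$ is then arbitrarily small on $S$. In particular $u\notin S$, and $\phi\mathbf 1_{V\setminus S}$ still has arbitrarily small energy. We take $u$ and $\phi\mathbf 1_{V\setminus S}$ as the next pair.

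Form $G'$ by adding, for each $j\in\Z$, an edge $e_j$ of unit conductance between $u_j$ and $u_{j+1}$. Let $\F'$ be the WUSF of $G'$. For $j\ge0$ and $M\ge1$, consider
\[
\psi=\sum_{i=1}^M\Bigl(1-\frac{i-1}M\Bigr)\phi_{j+i}.
\]
In the energy of $\psi$ on $G'$, the edge $e_j$ contributes $1$ and the other new edges contribute $1/M$ in total. The edges of $G$ contribute at most $(\sum_{i>j}2^{-i-1})^2=4^{-j-1}$. Applying \eqref{eq:kirchhoff} and letting $M\to\infty$, we find that $\P(e_j\notin\F')\le4^{-j-1}$. Symmetrically, $\P(e_{-j-1}\notin\F')\le4^{-j-1}$. These bounds sum to $2/3$, so $\F'$ contains the whole bi-infinite path with probability at least $1/3$. By Theorem~\ref{thm:H}, it has a multiply-ended component almost surely.
\end{proof}

\subsection{The integral test}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}(2)]
Define $s_0=1$, $c_n=f(s_n)$ and $s_{n+1}=s_n+c_n$. Then $f(1)\le c_n\le s_n$ and $s_n\to\infty$, and
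\[
\sum_{n\ge0}\frac1{c_n}=\sum_{n\ge0}\frac{s_{n+1}-s_n}{f(s_n)^2}\ge\int_1^\infty f(t)^{-2}\dd t=\infty.
\]
Let $G$ be a $3$-regular tree with unit conductances, together with a half-line attached at a vertex $o$ whose successive edges have conductances $c_0,c_1,\dots$. This network is transient.

A finite connected set $K\ni o$ consists of $k\ge1$ vertices of the tree, including $o$, and the next $n\ge0$ vertices of the half-line. We have $|\partial K|=k+2+c_n$ and $|K|\le3k+3s_n$. By \eqref{eq:regular},
\[
f(|K|)\le\alpha^3f(k\vee s_n)\le\alpha^3(k\vee c_n)\le\alpha^3|\partial K|,
\]
so $G$ satisfies an anchored $f$-isoperimetric inequality. The half-line is recurrent, so a walk started on it hits $o$ almost surely. By Lemma~\ref{lem:hit}, $\T_o$ almost surely contains the half-line. Theorems~\ref{thm:LMS} and~\ref{thm:H} complete the proof.
\end{proof}

\section{Closing Discussion and Open Problems}

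\subsection{Three dimensions}
Theorem~\ref{thm:main} also gives information about the lattice. In $\Z^3$, a path from $0$ to $\ell^\infty$-distance $R\ge2$ contains points $x_1,\dots,x_R$ with $\|x_i\|_\infty=i$. Since $g(x_i,x_j)\le C/(1+|i-j|)$, its capacity is at least $R^2/\sum_{i,j}g(x_i,x_j)\ge cR/\log R$. Combining \eqref{eq:main} with Lemma~\ref{lem:hit}, applied to a single vertex at distance $R$, we obtain
\[
\frac cR\le\P(\T_0\text{ reaches distance }R)\le\frac{C\log R}R.
\]
This improves the upper bound $R^{-1+o(1)}$ of Li, Liu and Shiraishi \cite{LLS26}. We have not removed the logarithm, which comes from the small capacity of nearly straight paths.

\subsection{Recurrent networks}
In a recurrent network all capacities vanish, and Theorem~\ref{thm:main} has no content. Theorem~\ref{thm:criterion} still applies, but its condition may be hard to check.

\begin{question}
Is there a version of Theorem~\ref{thm:main} for recurrent networks, with capacity replaced by a quantity defined from a potential kernel?
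\end{question}

\subsection{Other random forests}
Proposition~\ref{prop:select} uses only acyclicity and (NA). Hence Theorem~\ref{thm:second} holds for every weak limit of uniform spanning trees, and in particular for the free uniform spanning forest. We do not know a counterpart of Theorem~\ref{thm:main} in the free case, where Lemma~\ref{lem:hit} is not available.

\end{document}
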